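\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\Np}{\nabla^\perp}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title[Navier-Stokes equations in a strip]{Infinite-energy solutions for the Navier-Stokes equations in a strip: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zelik and Anthony--Zelik that the Navier-Stokes equations in a strip, with no-slip boundary conditions and an arbitrary prescribed flux, are globally well-posed and dissipative in the uniformly local space $L^2_b$. We cut off the stream function and apply the usual energy identity to the resulting finite-energy field. The proof needs no weighted spaces, no adjoint corrector and no elliptic regularity for the Stokes operator.
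\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

This note is concerned with the Navier-Stokes system
\begin{equation}\label{0.ns}
\begin{cases}
\Dt u+(u\cdot\nabla)u+\nabla p=\Delta u+g,\\
\divv u=0,\quad u\big|_{\partial\Omega}=0,\quad u\big|_{t=0}=u_0
\end{cases}
\end{equation}
in $\Omega=\R\times(-1,1)$, for data which need not decay as $|x_1|\to\infty$. Solutions of finite energy, and finite-energy perturbations of a shear flow, are covered by the classical theory, see \cite{Babin,Temam}. A class that also contains spatially periodic and irregular flows is given by the uniformly local norm
$$
\|u\|_{L^2_b}:=\sup_{s\in\R}\|u\|_{L^2((s,s+1)\times(-1,1))}.
$$
To work in this class one has to localize the energy identity, and then neither the inertial term nor the pressure cancels. In the whole plane, or with periodic conditions in $x_2$, one has an explicit formula for the pressure and a maximum principle for the vorticity, see \cite{AM,Gallay,GS,GMS,Z13}. The no-slip condition destroys the maximum principle and adds a harmonic part to the pressure. Nevertheless, the following result holds.

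\begin{theorem}\label{Th0.main}
Let $g\in[L^2_b(\Omega)]^2$, and let $u_0\in[L^2_b(\Omega)]^2$ be divergence free with zero normal component on $\partial\Omega$. Then \eqref{0.ns} has a unique global energy solution (see Definition \ref{Def1.sol}) such that
$$
\int_{-1}^1u_1(t,x_1,x_2)\,dx_2=\int_{-1}^1u_1(0,x_1,x_2)\,dx_2=c\in\R .
$$
This solution is continuous in time with values in $L^2_{loc}(\overline\Omega)$ and satisfies
\begin{equation}\label{0.est}
\|u(t)\|_{L^2_b}\le C\|u_0\|_{L^2_b}^2e^{-\alpha t}+C\big(1+|c|^3+\|g\|_{L^2_b}^2\big),\qquad t\ge0,
\end{equation}
where $C$ and $\alpha>0$ are absolute constants.
\end{theorem}

With an unspecified monotone function $Q(\|u_0\|_{L^2_b})$ in place of $C\|u_0\|^2_{L^2_b}$, this is Theorem 1.1 of Anthony and Zelik \cite{AZ}, who repaired the original argument of Zelik \cite{Z07}. They multiply the equation by $\theta^2u-v_\theta$, where $\theta$ is a slowly varying weight and the corrector $v_\theta$ solves a backward Stokes problem with non-zero divergence. The estimate of $v_\theta$ rests on the regularity of the Leray projector and of the Stokes operator in weighted Sobolev spaces, and on the description of the domains of fractional powers of that operator. Uniqueness then requires a second localization and a further chain of weighted estimates. We know of no other proof of the full statement. For zero flux, Zhao \cite{Zhao} has recently studied the randomly forced problem, using the analyticity of the Stokes semigroup in weighted spaces. In the half-space, Maekawa, Miura and Prange \cite{MMP} construct local energy solutions by means of explicit pressure kernels.

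Our aim is to prove Theorem \ref{Th0.main} from the finite-energy theory alone. Let $w=\Np\psi$ be the difference of two solutions with the same flux, and let $\phi(x_1)$ be a cut-off function of length $R$. The field
$$
W=\Np(\phi\psi)
$$
is divergence free, vanishes on the walls and has finite energy. It solves the usual Stokes problem up to a commutator of order $1/R$, and the only quantity in the commutator which the local energy does not control is $\Dt\psi$. The key observation is that
\begin{equation}\label{0.key}
\Dt\psi\in L^{6/5}(0,1;L^2(\Omega))
\end{equation}
for the stream function of a finite-energy Stokes flow with a force in $L^{6/5}(0,1;L^{3/2}(\Omega))$, which is the regularity of the inertial term. This follows from the spectral theorem and a cut-off near the walls. When we apply it to $W$, the derivative $\Dt\psi$ returns on the right-hand side with the factor $1/R$ and is absorbed. The outcome is a single local energy identity, \eqref{3.energy}. It gives the a priori estimate when one of the two solutions is a shear flow, and it gives uniqueness when both have the same data.

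Several ingredients are borrowed. Choosing the length scale according to the size of the data, and reducing it step by step to obtain dissipativity, is Zelik's idea \cite{Z07}. Corrections by the stream function and the absorption of small commutators occur in the study of $v_\theta$ in \cite{AZ}. Step 1 of Lemma \ref{Lem2.dt} is an elementary substitute for their use of the fractional powers of order less than $1/4$, and its singularity $t^{-3/4}$ is the one found for the pressure in \cite{MMP}. The cut-off near the walls is that of Hopf \cite{Hopf} and Kato \cite{Kato}, and the flux carrier is Hopf's, with the scaling of \cite{Z07}. Suprema of local energies are used as in Lemari\'e-Rieusset \cite{LR}. The descent from long rectangles to shorter ones is modelled on the stationary theory of Ladyzhenskaya and Solonnikov \cite{LS}. Our contribution is to localize the solution itself by means of \eqref{0.key}, which makes the corrector and the weighted theory unnecessary.

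Section \ref{s1} fixes the notation and lists the classical facts we use. The linear problem is localized in Section \ref{s2}. The local energy identity and the a priori bound are derived in Section \ref{s3}. Section \ref{s4} treats uniqueness and existence, and \eqref{0.est} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s1}

We write $(\cdot,\cdot)$ for the integral pairing over $\Omega$, and $\|\cdot\|_q$, $\|\cdot\|_{q,G}$ for the norms of $L^q(\Omega)$, $L^q(G)$. The letter $C$ denotes absolute constants. For $s\in\R$ and $R\ge1$ let $\Omega_{s,R}:=(s-R,s+R)\times(-1,1)$. On a given time interval $[0,T]$ we put
$$
\|u\|_{X(G)}:=\sup_{t\in[0,T]}\|u(t)\|_{2,G}+\|\nabla u\|_{L^2((0,T)\times G)},\qquad
\|F\|_{Y(G)}:=\|F\|_{L^{6/5}(0,T;L^{3/2}(G))},
$$
and we define the uniformly local norms at scale $R$ by
$$
[u]_R:=\sup_{s}\|u\|_{2,\Omega_{s,R}},\qquad \|u\|_{X_R}:=\sup_s\|u\|_{X(\Omega_{s,R})},\qquad \|F\|_{Y_R}:=\sup_s\|F\|_{Y(\Omega_{s,R})}.
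$$
These norms are non-decreasing in $R$, and at most double when $R$ is doubled. Since squares of $L^2$-norms are additive,
\begin{equation}\label{1.cover}
[u]_{2R}\le\sqrt2\,[u]_R,\qquad [u]_R\le CR^{1/2}\|u\|_{L^2_b},\qquad \|u\|_{X_R}\le CR^{1/2}\|u\|_{X_1}.
\end{equation}

Let $G=\Omega$ or $G=\Omega_{s,R}$, and let $v$ vanish for $x_2=\pm1$. The inequalities of Poincar\'e (note that $\pi^2/4>2$), Gagliardo--Nirenberg and Morrey read
\begin{equation}\label{1.sob}
2\|v\|_{2,G}^2\le\|\nabla v\|_{2,G}^2,\qquad
\|v\|_{q,G}\le C\|v\|_{2,G}^{2/q}\|\nabla v\|_{2,G}^{1-2/q},\qquad
\|v\|_{\infty,G}\le C\|\nabla v\|_{4,G},
\end{equation}
where $2\le q\le6$. The constants do not depend on $s$ and $R$: reflect $v$ across the two ends of $G$, cut it off within unit distance and extend it by zero. Consequently, for fields vanishing on the walls,
\begin{equation}\label{1.XY}
\|v\|_{L^p(0,T;L^q(G))}\le C\|v\|_{X(G)}\ \text{ if }\ \tfrac1p+\tfrac1q=\tfrac12,\qquad
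\|(u\cdot\nabla)v\|_{Y(G)}\le C\|u\|_{X(G)}\|v\|_{X(G)}.
\end{equation}
The second bound follows from the first with $(p,q)=(3,6)$ and H\"older's inequality.

Put $\Np\psi:=(\partial_2\psi,-\partial_1\psi)$. The usual spaces of divergence free fields are $\cH=\Np H^1_0(\Omega)$ and $\cV=\Np H^2_0(\Omega)$, and $\Np C_0^\infty(\Omega)$ is dense in both. Let $\cH_b^c$ be the set of divergence free fields $u\in[L^2_b(\Omega)]^2$ with $u_2|_{\partial\Omega}=0$ and flux $\int_{-1}^1u_1\,dx_2=c$. Every $w\in\cH^0_b$ has the stream function
$$
\Psi w(x):=\int_{-1}^{x_2}w_1(x_1,y)\,dy,\qquad w=\Np\Psi w,\qquad \Psi w\big|_{\partial\Omega}=0 .
$$

\begin{definition}\label{Def1.sol}
Let $\|F\|_{Y_1}<\infty$. A function $u:[0,T]\to\cH^c_b$ is an \emph{energy solution} with flux $c$ of the Stokes problem with force $F$ if it is weakly continuous in every $L^2(\Omega_{s,R})$, $\|u\|_{X_1}<\infty$, $u|_{\partial\Omega}=0$ for almost all $t$, and
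$$
\frac d{dt}(u,v)+(\nabla u,\nabla v)=(F,v)\quad\text{in }\mathcal D'(0,T)\ \text{ for all }v\in\Np C_0^\infty(\Omega).
$$
It is an energy solution of \eqref{0.ns} if $u(0)=u_0$ and this holds with $F=g-(u\cdot\nabla)u$. It is \emph{global} if it is an energy solution on every $[0,T]$.
\end{definition}

\begin{remark}
The definition in \cite{AZ} asks in addition for continuity in time in $L^2$ with a square integrable weight of exponential growth rate. We shall see that energy solutions are automatically continuous in $L^2_{loc}(\overline\Omega)$. As they are bounded in $L^2_b$, their tails are uniformly small in any such weighted norm. So the two classes coincide.
\end{remark}

The Stokes operator $A$ is the positive self-adjoint operator in $\cH$ defined by the form $\|\nabla v\|_2^2$ on $\cV$. By this definition and the spectral theorem,
\begin{equation}\label{1.spec}
\|A^{1/2}v\|_2=\|\nabla v\|_2,\qquad \|A^{1/2}e^{-tA}\|_{\cH\to\cH}\le t^{-1/2},\qquad \|Ae^{-tA}\|_{\cH\to\cH}\le t^{-1}.
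\end{equation}
We use two classical facts about finite-energy solutions, see \cite[Chapter III]{Temam}.

\smallskip
(a) Let $\|F\|_{Y(\Omega)}<\infty$ and $r\in L^{6/5}(0,T;\cH)$. Let $U\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$ be a weakly continuous solution of
\begin{equation}\label{1.stokes}
\Dt U+AU=F+r\quad\text{in }\cV^*.
\end{equation}
Then $U\in C([0,T];\cH)$, $U$ is given by Duhamel's formula, and
\begin{equation}\label{1.energy}
\frac12\frac d{dt}\|U\|_2^2+\|\nabla U\|_2^2=(F+r,U).
\end{equation}
The usual proof by mollification in time applies, because $U\in L^6(0,T;L^2\cap L^3)$ by \eqref{1.XY}.

\smallskip
(b) Let $V=(V_1(x_2),0)$ be smooth on $\overline\Omega$, $w_0\in\cH$ and $f\in[L^2(\Omega)]^2$. Then
\begin{equation}\label{1.pert}
\Dt w+Aw+(w\cdot\nabla)w+(V\cdot\nabla)w+(w\cdot\nabla)V=f\quad\text{in }\cV^*,\qquad w(0)=w_0,
\end{equation}
has a solution which belongs to $C([0,T];\cH)\cap L^2(0,T;\cV)$ for all $T$. This is the standard Galerkin construction. The terms with $V$ are linear and add at most $\|\nabla V\|_\infty\|w\|_2^2$ to the energy balance.

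\smallskip
Finally, we fix two cut-off functions, both smooth and with values in $[0,1]$. Let $\phi_0\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\eta(y)=0$ for $y\le1/4$ and $\eta(y)=1$ for $y\ge1/2$. For $R\ge1$ and $0<\delta\le1$ put
$$
\phi_{s,R}(x_1):=\phi_0\Big(\frac{x_1-s}R\Big),\qquad \eta_\delta(x_2):=\eta\Big(\frac{1-|x_2|}\delta\Big),\qquad S_\delta:=\{x\in\Omega:\ 1-|x_2|<\delta\}.
$$

\section{The linear Stokes problem: localization via the stream function}\label{s2}

Throughout this section $T\le1$. We begin with the precise form of \eqref{0.key}.

\begin{lemma}\label{Lem2.dt}
Let $U$ solve \eqref{1.stokes} as in {\rm(a)}. Then
\begin{equation}\label{2.dt}
\|\Dt\Psi U\|_{L^{6/5}(0,T;L^2)}\le C\big(\|U(0)\|_2+\|F\|_{Y(\Omega)}+\|r\|_{L^{6/5}(0,T;L^2)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We argue by duality. Let $\|h\|_2=1$, and let $\chi\in H^1_0(\Omega)$ solve $-\Delta\chi=h$. Then $\|\chi\|_{H^2}\le C$, by the Fourier transform in $x_1$ and the sine series in $x_2$. The field $v:=\Np\chi\in\cH$ satisfies $\|v\|_2+\|v\|_3\le C$ and $(\Psi U,h)=(U,v)$. Put $z(t):=e^{-tA}v$.

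\emph{Step 1.} We claim that
\begin{equation}\label{2.z}
\|z'(t)\|_2\le Ct^{-3/4},\qquad \|z'(t)\|_3\le Ct^{-11/12},\qquad 0<t\le1.
\end{equation}
The field $v$ need not vanish on the walls, so we compare it with $v_\delta:=\Np(\eta_\delta\chi)\in\cV$. By the trace inequality, $\|\nabla\chi(\cdot,x_2)\|_{L^2(\R)}\le C$ for all $x_2$. Since $\chi$ vanishes on the walls, we obtain $\|\nabla\chi\|_{2,S_\delta}\le C\delta^{1/2}$ and $\|\chi\|_{2,S_\delta}\le C\delta^{3/2}$. Hence
$$
\|v-v_\delta\|_2\le C\delta^{1/2},\qquad \|\nabla v_\delta\|_2\le C\delta^{-1/2}.
$$
With $\delta=t^{1/2}$, \eqref{1.spec} gives
$$
\|z'(t)\|_2=\|Ae^{-tA}v\|_2\le t^{-1}\|v-v_\delta\|_2+t^{-1/2}\|\nabla v_\delta\|_2\le Ct^{-3/4}.
$$
It follows that $\|\nabla z'(t)\|_2=\|A^{1/2}e^{-tA/2}z'(t/2)\|_2\le Ct^{-5/4}$. Now \eqref{1.sob} with $q=3$ gives the second bound in \eqref{2.z}.

\emph{Step 2.} By Duhamel's formula,
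$$
(\Psi U(t),h)=(U(0),z(t))+\int_0^t\big((F+r)(\tau),z(t-\tau)\big)\,d\tau .
$$
Since $z'\in L^1(0,1;L^2\cap L^3)$, this function is absolutely continuous, with derivative
$$
(U(0),z'(t))+\big((F+r)(t),v\big)+\int_0^t\big((F+r)(\tau),z'(t-\tau)\big)\,d\tau .
$$
Put $k:=\|F\|_{3/2}+\|r\|_2$. By \eqref{2.z}, the modulus of the derivative is at most
$$
m(t):=C\Big(t^{-3/4}\|U(0)\|_2+k(t)+\int_0^t(t-\tau)^{-11/12}k(\tau)\,d\tau\Big).
$$
As $m$ does not depend on $h$, we have $\|\Psi U(t_2)-\Psi U(t_1)\|_2\le\int_{t_1}^{t_2}m\,dt$, so that $\|\Dt\Psi U\|_2\le m$. It remains to note that $t^{-3/4}\in L^{6/5}(0,1)$ and $t^{-11/12}\in L^1(0,1)$, and to apply Young's inequality for convolutions.
\end{proof}

Given $w\in\cH^0_b$, $s\in\R$ and $R\ge1$, we use from now on the notation
\begin{equation}\label{2.W}
\psi:=\Psi w,\qquad \phi:=\phi_{s,R},\qquad G:=\Omega_{s,2R},\qquad W:=\Np(\phi\psi)=\phi w-\phi'\psi e_2,
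\end{equation}
where $e_2=(0,1)$. Then $W\in\cH$, and $W\in\cV$ if $w\in H^1(G)$ vanishes on the walls. We have $\|W\|_2\le(1+C/R)\|w\|_{2,G}$. Thus, by \eqref{1.cover}, for $R$ larger than an absolute constant,
\begin{equation}\label{2.Ww}
W=w\ \text{ in }\Omega_{s,R},\qquad \|W\|_2\le2[w]_R .
\end{equation}

\begin{theorem}\label{Th2.loc}
There is an absolute constant $R_0\ge1$ such that \eqref{2.Ww} and the following statement hold for all $R\ge R_0$. Let $w$ be an energy solution with zero flux of the Stokes problem with force $F$, and let $M:=\|w\|_{X_R}+\|F\|_{Y_R}$. Then
\begin{equation}\label{2.N}
N:=\sup_{s\in\R}\|\Dt\psi\|_{L^{6/5}(0,T;L^2(\Omega_{s,R}))}\le CM,
\end{equation}
and, for every $s$, the field $W$ is a solution as in {\rm(a)} of
\begin{equation}\label{2.eqW}
\Dt W+AW=\phi F+r,\qquad\text{where}\quad \|r\|_{L^{6/5}(0,T;\cH)}\le CR^{-1}M .
\end{equation}
\end{theorem}

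\begin{proof}
\emph{Step 1.} Suppose first that $N<\infty$. Write $\cL:=\Dt-\Delta$, and let $v=\Np\chi$ with $\chi\in C_0^\infty(\Omega)$. We test the equation for $w$ with $\Np(\phi\chi)=\phi v-\phi'\chi e_2$. Since $w_2=-\partial_1\psi$, this gives
$$
(\phi\cL w-\phi F,v)=(\cL w_2-F_2,\phi'\chi)=\big(\cL\psi,\partial_1(\phi'\chi)\big)-(F_2,\phi'\chi).
$$
On the other hand, $\cL W=\phi\cL w-2\phi'\partial_1w-\phi''w-\cL(\phi'\psi)e_2$. Therefore
$$
(\cL W-\phi F,v)=\big(\cL\psi,\partial_1(\phi'\chi)\big)-(F_2,\phi'\chi)-(2\phi'\partial_1w+\phi''w,v)-\big(\cL(\phi'\psi),v_2\big).
$$
Every term on the right contains a derivative of $\phi$, which is supported in $G$ and bounded by $C/R$. Moreover, $\|\psi\|_{H^2(G)}\le C\|\nabla w\|_{2,G}$ and $\|\chi\|_{H^1}+\|\chi\|_3\le C\|v\|_2$ by \eqref{1.sob}. Hence the right-hand side equals $(r(t),v)$ for some $r(t)\in\cH$ with
$$
\|r\|_2\le CR^{-1}\big(\|\Dt\psi\|_{2,G}+\|\nabla w\|_{2,G}+\|F\|_{3/2,G}\big).
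$$
So $W$ solves the equation in \eqref{2.eqW}, with $\|r\|_{L^{6/5}(0,T;\cH)}\le CR^{-1}(N+M)$. We apply Lemma \ref{Lem2.dt} to $W$, use that $\Psi W=\psi$ in $\Omega_{s,R}$, and take the supremum over $s$. This yields
$$
N\le CM+CR^{-1}N.
$$
For $R\ge R_0$ the last term is absorbed, and \eqref{2.N} and \eqref{2.eqW} follow.

\emph{Step 2.} It remains to show that $N$ is finite. The average $w^\tau(t):=\tau^{-1}\int_t^{t+\tau}w\,dt'$ is an energy solution on $[0,T-\tau]$ with the averaged force, and averaging does not increase $M$. Step 1 applies to it, because
$$
\Dt\Psi w^\tau(t)=\tau^{-1}\big(\psi(t+\tau)-\psi(t)\big)
$$
is a bounded function of $t$ with values in $L^2_b$. Thus these difference quotients are bounded by $CM$ in the reflexive space $L^{6/5}(0,T-\tau;L^2(\Omega_{s,R}))$, uniformly in $\tau$ and $s$. Letting $\tau\to0$, we get $N\le CM$.
\end{proof}

\section{The Navier-Stokes problem: local energy estimates}\label{s3}

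The next identity is the source of all our nonlinear estimates.

\begin{proposition}\label{Prop3.energy}
Let $u$ and $\tilde u$ be energy solutions of \eqref{0.ns} on $[0,T]$, $T\le1$, with the same flux and with forces $g,\tilde g\in[L^2_b(\Omega)]^2$. Put $w:=u-\tilde u$ and $f:=g-\tilde g$. Then, for $R\ge R_0$ and $s\in\R$, the field $W$ from \eqref{2.W} belongs to $C([0,T];\cH)$ and
\begin{equation}\label{3.energy}
\frac12\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2+\big((W\cdot\nabla)\tilde u,W\big)=(\phi f+\rho,W),
\end{equation}
where
\begin{equation}\label{3.rho}
\int_0^T\|\rho\|_2\,dt\le CT^{1/6}\Big(R^{-1}\big(1+\|u\|_{X_R}+\|\tilde u\|_{X_R}\big)\|w\|_{X_R}+R^{-1/3}\|f\|_{L^2_b}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The field $w$ solves the Stokes problem with the force $F=f-(u\cdot\nabla)w-(w\cdot\nabla)\tilde u$. By H\"older's inequality and \eqref{1.XY},
$$
\|F\|_{Y_R}\le CR^{2/3}\|f\|_{L^2_b}+C\big(\|u\|_{X_R}+\|\tilde u\|_{X_R}\big)\|w\|_{X_R}.
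$$
Theorem \ref{Th2.loc} gives equation \eqref{2.eqW}, in which
$$
\phi F=\phi f-(u\cdot\nabla)W-(W\cdot\nabla)\tilde u+r_1,\qquad
r_1:=\phi'u_1w-\big(u\cdot\nabla(\phi'\psi)\big)e_2-\phi'\psi\,\partial_2\tilde u .
$$
Since $((u\cdot\nabla)W,W)=0$, the energy identity \eqref{1.energy} becomes \eqref{3.energy} with $\rho:=r+r_1$. By \eqref{1.sob}, $\|\psi\|_{\infty,G}\le C\|w\|_{4,G}$ and $\|u\|_{2,G}+\|u\|_{4,G}\le C\|\nabla u\|_{2,G}$, so
$$
\|r_1\|_2\le CR^{-1}\|w\|_{4,G}\big(\|\nabla u\|_{2,G}+\|\nabla\tilde u\|_{2,G}\big).
$$
By \eqref{1.XY} with $p=q=4$, the norm of this function in $L^{4/3}(0,T)\subset L^{6/5}(0,T)$ is at most $CR^{-1}\|w\|_{X_R}(\|u\|_{X_R}+\|\tilde u\|_{X_R})$. Together with the bound for $r$ in \eqref{2.eqW} and H\"older's inequality in time, this gives \eqref{3.rho}.
\end{proof}

For the a priori estimate we take as $\tilde u$ a shear flow with flux $c$. We set
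$$
K:=1+|c|^3+\|g\|_{L^2_b}^2 .
$$

\begin{lemma}\label{Lem3.hopf}
There is a smooth field $V=(V_1(x_2),0)\in\cH^c_b$, vanishing on $\partial\Omega$ and depending only on $c$, such that
\begin{equation}\label{3.V}
\|V\|_{L^2_b}^2+\|\nabla V\|_{L^2_b}^2+\|\Delta V\|_{L^2_b}\le CK,\qquad
\big|\big((W\cdot\nabla)V,W\big)\big|\le\frac14\|\nabla W\|_2^2\quad\text{for }W\in\cV.
\end{equation}
\end{lemma}

\begin{proof}
Take $V_1:=c\,\eta_\delta/\int_{-1}^1\eta_\delta\,dx_2$; the denominator is at least $1$. Then $\nabla V$ is supported in $S_\delta$, and
$$
\big|\big((W\cdot\nabla)V,W\big)\big|\le C|c|\delta^{-1}\|W\|_{2,S_\delta}^2\le C|c|\delta\|\nabla W\|_2^2 .
$$
Choose $\delta=\kappa/(1+|c|)$ with a small absolute constant $\kappa$. The first bound in \eqref{3.V} then follows from $|V|\le|c|$, $\|\nabla V\|_{L^2_b}\le C|c|\delta^{-1/2}$ and $\|\Delta V\|_{L^2_b}\le C|c|\delta^{-3/2}$.
\end{proof}

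Since $(V\cdot\nabla)V=0$, the field $V$ is a stationary energy solution of \eqref{0.ns} with the force $-\Delta V$. In particular, Proposition \ref{Prop3.energy} with $\tilde u=V$ shows that every energy solution is continuous in time with values in $L^2_{loc}(\overline\Omega)$.

\begin{theorem}\label{Th3.step}
There is an absolute constant $\mu\in(0,1)$ with the following property. Let $u$ be an energy solution of \eqref{0.ns} on $[0,1]$ with flux $c$, and let $w:=u-V$. If
\begin{equation}\label{3.hyp}
R\ge\mu^{-4}K\qquad\text{and}\qquad[w(0)]_R\le\mu R,
\end{equation}
then
\begin{equation}\label{3.step}
\|w\|_{X_R}\le CR\qquad\text{and}\qquad[w(1)]_R\le\tfrac45\mu R .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\mu^{-4}\ge R_0$, and consider any $R\ge\mu^{-4}K$. We use \eqref{3.energy} with $\tilde u=V$ and $f=g+\Delta V$. Since $\phi$ depends only on $x_1$,
$$
(\phi f,W)=(\phi g,W)-(\phi\,\partial_2V,\partial_2W)\le C(KR)^{1/2}\|\nabla W\|_2\le\frac14\|\nabla W\|_2^2+CKR .
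$$
Together with \eqref{3.V}, this gives
\begin{equation}\label{3.diff}
\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2\le CKR+2\|\rho\|_2\|W\|_2 .
\end{equation}
By Poincar\'e's inequality, $\xi:=(\|W\|_2^2+KR)^{1/2}$ satisfies $\xi'+\xi\le C(KR)^{1/2}+\|\rho\|_2$. Integrating this inequality and then \eqref{3.diff}, we find
\begin{equation}\label{3.WE}
\|W(t)\|_2\le e^{-t}\|W(0)\|_2+CE,\qquad \|W\|_{X(\Omega)}\le C\big(\|W(0)\|_2+E\big),
\end{equation}
where $E:=(KR)^{1/2}+\int_0^1\|\rho\|_2\,dt$. Put $y(R):=R^{-1}\|w\|_{X_R}$. By \eqref{1.cover}, \eqref{3.V} and the lower bound for $R$,
$$
1+(KR)^{1/2}+\|V\|_{X_R}+\|f\|_{L^2_b}\le C\mu^2R .
$$
Hence \eqref{3.rho} gives $E\le CR(\mu^2+\mu^2y+y^2)\le CR(\mu^2+y^2)$. We now take the supremum over $s$ in \eqref{3.WE}, using \eqref{2.Ww} and $2/e<3/4$:
\begin{align}
y(R)&\le C_1\big(R^{-1}[w(0)]_R+\mu^2+y(R)^2\big),\label{3.y}\\
R^{-1}[w(1)]_R&\le\tfrac34R^{-1}[w(0)]_R+C_1\big(\mu^2+y(R)^2\big).\label{3.end}
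\end{align}
Here $C_1\ge1$ is an absolute constant, independent of $\mu$.

\emph{Step 2.} Let $R$ satisfy \eqref{3.hyp}. By \eqref{1.cover}, so does $2^kR$ for every $k\ge0$. The numbers $y_k:=y(2^kR)$ therefore satisfy
$$
y_k\le C_1(2\mu+y_k^2),\qquad y_k\le2y_{k+1},\qquad \lim_{k\to\infty}y_k=0 .
$$
These three facts come from \eqref{3.y}, the monotonicity of $\|w\|_{X_R}$ in $R$, and \eqref{1.cover}, respectively. Suppose $36C_1^2\mu\le1$. If $y_{k+1}\le3C_1\mu$, then $y_k\le6C_1\mu$, and so
$$
y_k\le C_1(2\mu+36C_1^2\mu^2)\le3C_1\mu .
$$
Descending from large $k$, we obtain $y(R)\le3C_1\mu$, which proves the first bound in \eqref{3.step}. Inserting it in \eqref{3.end} gives the second one, provided that $C_1(1+9C_1^2)\mu\le1/20$.
\end{proof}

By \eqref{1.cover} and \eqref{3.V}, $[w(0)]_R\le CR^{1/2}(K+\|u_0\|_{L^2_b}^2)^{1/2}$. Hence \eqref{3.hyp} holds for
\begin{equation}\label{3.Rbar}
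R=\bar R:=C_2\big(K+\|u_0\|_{L^2_b}^2\big)
\end{equation}
with a large absolute constant $C_2$. By \eqref{3.step}, it then holds again at $t=1,2,\dots$, and we arrive at the following bound.

\begin{corollary}\label{Cor3.bound}
Every global energy solution with flux $c$ satisfies $\|u-V\|_{X_1}\le C\bar R$ on each time interval $[n,n+1]$, $n=0,1,\dots$
\end{corollary}

\section{The Navier-Stokes problem: uniqueness and existence}\label{s4}

So far the error $\rho$ was small because $R$ was large. For uniqueness we fix $R$ and use the factor $T^{1/6}$ in \eqref{3.rho} instead.

\begin{theorem}\label{Th4.unique}
Let $u$ and $\tilde u$ be energy solutions of \eqref{0.ns} on $[0,T]$ with the same flux and the same force. Then
$$
\|u-\tilde u\|_{X_1}\le C_*\|u(0)-\tilde u(0)\|_{L^2_b},
$$
where $C_*$ depends only on $T$, $\|u\|_{X_1}$ and $\|\tilde u\|_{X_1}$.
\end{theorem}

\begin{proof}
Take $R=R_0$, $w=u-\tilde u$ and $B:=\|u\|_{X_R}+\|\tilde u\|_{X_R}$. By \eqref{1.sob},
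$$
\big|\big((W\cdot\nabla)\tilde u,W\big)\big|\le\|\nabla\tilde u\|_{2,G}\|W\|_4^2\le\frac12\|\nabla W\|_2^2+C\|\nabla\tilde u\|_{2,G}^2\|W\|_2^2 .
$$
On any subinterval $[t_0,t_0+\tau]$ with $\tau\le1$, identity \eqref{3.energy} with $f=0$ thus gives
$$
\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2\le C\|\nabla\tilde u\|_{2,G}^2\|W\|_2^2+2\|\rho\|_2\|W\|_2 .
$$
The integral of $\|\nabla\tilde u\|_{2,G}^2$ is at most $CB^2$ for every $s$. So Gronwall's lemma yields, on this subinterval,
$$
\|W\|_{X(\Omega)}\le C_B\Big(\|W(t_0)\|_2+\int_{t_0}^{t_0+\tau}\|\rho\|_2\,dt\Big),
$$
where $C_B$ denotes constants depending only on $B$. Using \eqref{2.Ww} and \eqref{3.rho} and taking the supremum over $s$, we get
$$
\|w\|_{X_R}\le C_B\big([w(t_0)]_R+\tau^{1/6}\|w\|_{X_R}\big).
$$
The last term is absorbed if $\tau=\tau(B)$ is small, and finitely many such subintervals cover $[0,T]$.
\end{proof}

\begin{proposition}\label{Prop4.exist}
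For every $g\in[L^2_b(\Omega)]^2$ and $u_0\in\cH_b^c$, problem \eqref{0.ns} has a global energy solution with flux $c$.
\end{proposition}

\begin{proof}
Let $w_n$ solve \eqref{1.pert} with $V$ from Lemma \ref{Lem3.hopf} and with the finite-energy data
$$
w_n(0)=\Np\big(\phi_{0,n}\Psi(u_0-V)\big),\qquad f_n=\phi_{0,n}(g+\Delta V).
$$
Then $u_n:=V+w_n$ is a global energy solution of \eqref{0.ns} with flux $c$ and force $g_n:=f_n-\Delta V$. The data $u_n(0)$ and $g_n$ are bounded in $L^2_b$, and they coincide with $u_0$ and $g$ in $\Omega_{0,n}$. By Corollary \ref{Cor3.bound}, $\|w_n\|_{X_1}$ is bounded uniformly in $n$ on every $[0,T]$. By \eqref{1.XY}, so is the $Y_1$-norm of the force $f_n-(u_n\cdot\nabla)u_n$ in the Stokes problem for $w_n$.

Put $\psi_n:=\Psi w_n$, and let $D$ be any of the rectangles $\Omega_{0,R}$. The sequence $\psi_n$ is bounded in $L^\infty(0,T;H^1(D))\cap L^2(0,T;H^2(D))$. By \eqref{2.N}, applied on unit time intervals, $\Dt\psi_n$ is bounded in $L^{6/5}(0,T;L^2(D))$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\psi$ in $C([0,T];L^2(D))$ for all $D$ and $T$. By interpolation it also converges in $L^2(0,T;H^1(D))$.

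Hence $u_n\to u:=V+\Np\psi$ strongly in $L^2((0,T)\times D)$, weakly in $L^2(0,T;H^1(D))$, and weakly in $L^2(D)$ for each $t$. This allows us to pass to the limit in the equation, in the boundary and flux conditions, and in the bound for the $X_1$-norm. Finally, $u(0)=u_0$, and $u$ is weakly continuous in $L^2(D)$, because $\psi$ is continuous in $L^2(D)$ and bounded in $H^1(D)$.
\end{proof}

\section{Dissipativity}\label{s5}

The factor $4/5$ in \eqref{3.step} allows us to shorten the rectangles after each unit of time. This gives the last assertion of Theorem \ref{Th0.main}.

\begin{theorem}\label{Th5.dis}
Every global energy solution of \eqref{0.ns} with flux $c$ satisfies \eqref{0.est} with $\alpha=\ln(5/4)$.
\end{theorem}

\begin{proof}
Let $w=u-V$ and $\ell_n:=\max\{(4/5)^n\bar R,\ \mu^{-4}K\}$, with $\bar R$ from \eqref{3.Rbar}. We claim that $[w(n)]_{\ell_n}\le\mu\ell_n$ for all $n\ge0$. For $n=0$ this is the choice of $\bar R$. If it holds for $n$, we apply Theorem \ref{Th3.step} on $[n,n+1]$ with $R=\ell_n$. Since $\frac45\ell_n\le\ell_{n+1}\le\ell_n$, we get
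$$
[w(n+1)]_{\ell_{n+1}}\le[w(n+1)]_{\ell_n}\le\tfrac45\mu\ell_n\le\mu\ell_{n+1},
$$
which proves the claim. The first bound in \eqref{3.step} now gives, for $t\in[n,n+1]$,
$$
\|u(t)\|_{L^2_b}\le\|V\|_{L^2_b}+C\ell_n\le C\|u_0\|_{L^2_b}^2(4/5)^n+CK .
$$
This is \eqref{0.est}.
\end{proof}

Proposition \ref{Prop4.exist}, Theorems \ref{Th4.unique} and \ref{Th5.dis}, and the continuity noted after Lemma \ref{Lem3.hopf} together prove Theorem \ref{Th0.main}.

\end{document}
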